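\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[square]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sV}{{\mathsf{Var}}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cQ}{{\cal Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Global Rates of the MLE for Multivariate Interval Censoring:\\
an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gao and Wellner that
the Maximum Likelihood Estimator (MLE) for current status data on $\RR^d$,
$d\ge2$, converges in the Hellinger metric at rate
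$n^{-1/3}(\log n)^{(5d-4)/6}$ or faster. The proof uses one random rounding
and one union bound, and needs neither bracketing entropy nor chaining. When
the observation times lie in the cube supporting the event times, it gives the
exponent $d/2$ in place of $(5d-4)/6$.
\end{abstract}

\section{Introduction and overview}
\label{sec:intro}

The aim of this paper is an elementary proof of the global rate of convergence
of the MLE for multivariate current status data. \cite{GW13} obtained the
Hellinger rate $n^{-1/3}(\log n)^{(5d-4)/6}$ for all $d\ge2$. Their proof
starts from the bracketing entropy bound of \cite{Gao13} for $d$-dimensional
distribution functions, transfers it to a singular weighted measure, and then
applies a rate theorem that rests on chaining \citep{vdG00}. We know of no
other proof. The recent work of \cite{KKG24} on a related model also depends
on Gao's bound.

Here all three steps are avoided. We show that every distribution function on
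a grid is the \emph{mean} of a random member of one small finite family, with
small variance at every point. Since the rounding is unbiased, the
log-likelihood that it loses is of the order of the variance rather than the
standard deviation. A single union bound over the family then gives the rate.
No result from empirical process theory or approximation theory is used.

Each ingredient has a history. Approximating a mixture by sampling from it is
Maurey's method \citep{Pisier81}, and treating a low-dimensional part exactly
while sampling only the rest goes back at least to \cite{BP90}. Splitting an
orthant into a few canonical pieces and a small remainder is a device from
combinatorial discrepancy; see \cite{Beck81} and \citet[Chapter~5]{Mat99}. The
union bound with Hellinger affinities is that of \cite{BC91}, and its extension
to uncountable models by random discretization follows \cite{BHLL08}.
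Averaging a density with the true one is familiar from \cite{BM93} and
\cite{vdG93}. Our contribution is to combine these in a rounding scheme
(Lemma~\ref{lem:grid}) whose variance bound holds pointwise, so that it can be
used directly at the observations.

Section~\ref{sec:one} recalls the case $d=1$. The multivariate model and the
main result, Theorem~\ref{thm:main}, are in Section~\ref{sec:model}.
Section~\ref{sec:proofs} contains the complete proof for observation times in
the cube, which is the setting of the calculations of \cite{GW13}.
Section~\ref{sec:further} lists some further problems. The Appendix
(Section~\ref{sec:app}) extends the proof to observation times outside the
cube, which the wording of their theorem also allows.

\section{Current status data on $\RR$}
\label{sec:one}

In the univariate model an event time $Y\sim F_0$ is inspected once, at an
independent time $T\sim G_0$, and only $(1\{Y\le T\},T)$ is recorded. A
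distribution function $F$ gives the observation the density
$p_F(\delta,t)=F(t)^\delta(1-F(t))^{1-\delta}$ with respect to counting measure
times $G_0$. The MLE $\widehat F_n$ was found by \cite{Ayer55}; see
\cite{GrW92} for its characterization and local limit theory. For densities
with respect to a measure $\nu$, write
\[
h^2(p,q)=\frac12\int(\sqrt p-\sqrt q)^2\,d\nu=1-\int\sqrt{pq}\,d\nu .
\]
The following result is the benchmark. We shall not use it.

\begin{prop}[\citealp{vdG93}]
If $d=1$, then $h(p_{\widehat F_n},p_{F_0})=O_p(n^{-1/3})$.
\end{prop}

Our rounding is easy to describe in this case. Cut the mass of $F$, from left
to right, into $k$ pieces of mass $1/k$. A half-line consists of some whole
pieces and a remainder of mass at most $1/k$. Count the whole pieces exactly,
and estimate the remainder from $k$ random points drawn from $F$. The result
is unbiased, has variance at most $k^{-2}$, and is described by $O(k)$ numbers.
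Balancing $k^{-2}$ against $k/n$ produces the cube root. In $\RR^d$ the same
plan works after a dyadic decomposition of the first $d-1$ coordinates.

\section{Multivariate current status data}
\label{sec:model}

Let $Y\sim F_0$ and $T\sim G_0$ be independent random vectors in
$\RR^{+d}=[0,\infty)^d$, and put $\Delta_j=1\{Y_j\le T_j\}$. The data
$X_1,\dots,X_n$ are independent copies of $X=(\Delta,T)$, which takes values in
$\cX=\{0,1\}^d\times\RR^{+d}$. An observation $x=(\delta,t)$ says that $Y$ lies
in the orthant
\[
C(x)=\{y\in\RR^{+d}:\ y_j\le t_j\text{ if }\delta_j=1,\quad
y_j>t_j\text{ if }\delta_j=0\}.
\]
We use the same letter for a distribution function and its measure. Let $\nu$
be counting measure on $\{0,1\}^d$ times $G_0$, so that $\nu(\cX)=2^d$. If
$Y\sim F$, then $X$ has $\nu$-density
\[
p_F(x)=F(C(x)).
\]
(Hellinger distances do not depend on the choice of dominating measure.) Write
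$\PP_nf=n^{-1}\sum_if(X_i)$. An MLE $\widehat F_n$ is any maximizer of
$\PP_n\log p_F$ over all distribution functions on $\RR^{+d}$. Put
$p_0=p_{F_0}$ and $\widehat p_n=p_{\widehat F_n}$. By concavity of the
logarithm,
\begin{equation}
\label{eq:basic}
\PP_n\log\frac{\widehat p_n+p_0}{2p_0}
\ \ge\ \frac12\,\PP_n\log\frac{\widehat p_n}{p_0}\ \ge\ 0 ,
\end{equation}
and this is the only property of the MLE that we need. For background on the
model and further references, see \cite{GW13}.

\begin{thm}
\label{thm:main}
Let $d\ge2$. Suppose that $F_0$ is concentrated on $[0,M]^d$, and that $F_0$
and $G_0$ have Lebesgue densities $f_0$ and $g_0$ such that, for finite
positive constants $c_1$ and $c_2$,
\[
c_1^{-1}\le f_0\le c_1\quad\text{and}\quad c_2^{-1}\le g_0\le c_2
\qquad\text{on }[0,M]^d .
\]
\begin{enumerate}
\item[(a)] If $G_0$ is concentrated on $[0,M]^d$, then
\[
h(\widehat p_n,p_0)=O_p\bigl(n^{-1/3}(\log n)^{d/2}\bigr).
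\]
Of the four bounds, only $f_0\ge c_1^{-1}$ and $g_0\le c_2$ are needed for this.
\item[(b)] With no restriction on $g_0$ outside $[0,M]^d$,
\[
h(\widehat p_n,p_0)=O_p\bigl(n^{-1/3}(\log n)^{(5d-4)/6}\bigr).
\]
\end{enumerate}
\end{thm}

Part (b) is Theorem~3.1 of \cite{GW13} as it is worded. The integrals in their
Lemmas~4.3 and~4.4 are taken over the cube, so their proof addresses the
setting of part (a). There our exponent $d/2$ equals $(5d-4)/6$ when $d=2$ and
is smaller when $d\ge3$.

Since $p_F((1,\dots,1),t)=F(t)$ and $|F-F_0|\le2|\sqrt F-\sqrt{F_0}|$, we have
$\int(F-F_0)^2dG_0\le8h^2(p_F,p_0)$. This gives the following consequence.

\begin{cor}
$\int(\widehat F_n-F_0)^2\,dG_0=O_p(n^{-2/3}(\log n)^\beta)$, with $\beta=d$ in
case (a) and $\beta=(5d-4)/3$ in case (b).
\end{cor}

\section{Proofs}
\label{sec:proofs}

After rescaling we may take $M=1$ and $c_1\ge1$. We assume $n\ge3$, and write
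$\lesssim$ for an inequality up to a factor depending only on $d,c_1,c_2$. A
\emph{random element} $q$ of a finite set of functions is specified by a
probability distribution on that set. The symbols $\sE$ and $\sV$ denote
pointwise mean and variance under this distribution, with the data held fixed.

The first lemma is the rounding scheme. Inequalities between vectors are
coordinatewise.

\begin{lem}
\label{lem:grid}
Let $N=2^L-1$, $\Lambda=\{1,\dots,N\}^d$, and $k\in\{1,\dots,N\}$. There is a
set ${\cal A}$ of nonnegative functions on $\Lambda$, with
$\log|{\cal A}|\lesssim kL^d$, such that for every probability measure $\mu$ on
$\Lambda$ some random element $q$ of ${\cal A}$ satisfies
\[
\sE q(z)=\mu\{y:y\le z\}\quad\text{and}\quad \sV\,q(z)\le k^{-2}
\qquad\text{for all }z\in\Lambda .
\]
\end{lem}

\begin{proof}
Put $a=L^{d-1}$ and $m=ak$, and write $z=(z',z_d)$. The dyadic intervals are
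the $2N$ sets $\{i2^r+1,\dots,(i+1)2^r\}\subset\{1,\dots,2^L\}$ with
$0\le r<L$. A \emph{box} is a product of $d-1$ of them. Each $z'$ lies in
exactly $a$ boxes. By binary expansion of its coordinates, the set
$\{y':y'\le z'\}$ is the disjoint union of a family ${\cal D}(z')$ of at most
$a$ boxes.

Let $\lambda$ be Lebesgue measure on $[0,1)$. Listing the atoms of $\mu$ in
order of their last coordinate gives a step function
$\xi=(\xi',\xi_d):[0,1)\to\Lambda$ with law $\mu$ and with $\xi_d$
nondecreasing. For each box $B$ let $E_B=\{u:\xi'(u)\in B\}$. Working from left
to right, cut from $E_B$ as many consecutive \emph{pieces} of measure $1/k$ as
possible. Since $\sum_B\lambda(E_B)=a$, there are at most $m$ pieces in all.
For a piece $I$, let $B_I$ be its box and $s_I=\max_I\xi_d$. Call $I$
\emph{active at $z$} if $B_I\in{\cal D}(z')$ and $s_I\le z_d$.

The set $A(z)=\{u:\xi(u)\le z\}$ is the disjoint union of the sets
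$E_B\cap\{\xi_d\le z_d\}$, $B\in{\cal D}(z')$. Each of these is an initial
segment of $E_B$, so it consists of the active pieces of $E_B$ and a remainder
of measure at most $1/k$. Hence $A(z)$ is the disjoint union of the active
pieces and a set $R(z)$ with $\lambda(R(z))\le a/k$.

Let $\lambda_m$ be the empirical measure of independent uniform points
$U_1,\dots,U_m$ in $[0,1)$, and define
\[
q(z)=\sum_{I\text{ active at }z}\lambda(I)+\lambda_m(R(z)).
\]
Then $q\ge0$, $\sE q(z)=\lambda(A(z))=\mu\{y:y\le z\}$, and
$\sV\,q(z)\le\lambda(R(z))/m\le k^{-2}$.

Let ${\cal A}$ consist of all functions $q$ that can arise, for any $\mu$. To
count them, write
\[
q(z)=\frac1m\sum_{i=1}^m1\{\xi(U_i)\le z\}
+\sum_{I\text{ active at }z}\Bigl(\frac1k-\lambda_m(I)\Bigr).
\]
Thus $q$ is determined by the $m$ points $\xi(U_i)\in\Lambda$ and by at most
$m$ triples $(B_I,s_I,m\lambda_m(I))$, each with at most $(2N)^d(m+1)$ possible
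values. As $m\le N^d$, this gives $\log|{\cal A}|\lesssim mL=kL^d$.
\end{proof}

To pass to the model, we enlarge each orthant to a fine grid.

\begin{lem}
\label{lem:model}
Suppose that $G_0$ has continuous marginals, and let $k\in\{1,\dots,n\}$. There
is a set $\cQ_k$ of nonnegative step functions on $\cX$, with
$\log|\cQ_k|\lesssim k(\log n)^d$, such that for every distribution function
$F$ on $\RR^{+d}$ some random element $q$ of $\cQ_k$ satisfies
\[
\sE q\ge p_F,\qquad \int(\sE q-p_F)\,d\nu\le\frac{d2^d}{n},
\qquad \sV\,q\le k^{-2}.
\]
\end{lem}

\begin{proof}
Choose $N=2^L-1$ with $n\le N<2n$. With $G_{0,j}$ the $j$th marginal of $G_0$,
let $\kappa_j(s)=\max\{1,\lceil NG_{0,j}(s)\rceil\}$. Then $\kappa_j$ is
nondecreasing and $\kappa_j(T_j)$ is uniform on $\{1,\dots,N\}$. For
$\delta\in\{0,1\}^d$, let $\kappa^\delta(y)\in\Lambda$ have $j$th coordinate
$\kappa_j(y_j)$ if $\delta_j=1$, and $N+1-\kappa_j(y_j)$ if $\delta_j=0$. Apply
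Lemma~\ref{lem:grid} to the image of $F$ under $\kappa^\delta$, call the result
$q_\delta$, and set $q(\delta,t)=q_\delta(\kappa^\delta(t))$. Then
$\sV\,q\le k^{-2}$, and $q$ ranges over a fixed set of at most
$|{\cal A}|^{2^d}$ functions.

The set $\{y:\kappa^\delta(y)\le\kappa^\delta(t)\}$ contains $C(\delta,t)$, and
any further point $y$ in it has $\kappa_j(y_j)=\kappa_j(t_j)$ for some $j$. So
\[
0\le\sE q(\delta,t)-p_F(\delta,t)\le
\sum_{j=1}^dF\{y:\kappa_j(y_j)=\kappa_j(t_j)\},
\]
and the $G_0$-integral of the right side is $d/N$.
\end{proof}

The next lemma is the union bound. It uses nothing about the form of the model.

\begin{lem}
\label{lem:union}
Let $\cQ$ be a fixed finite set of bounded nonnegative measurable functions on
$\cX$. With probability at least $1-1/n$, simultaneously for all densities $p$
and all random elements $q$ of $\cQ$,
\begin{equation}
\label{eq:union}
\frac{h^2(p,p_0)}{16}\le\frac{\log(n|\cQ|)}{n}
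+\frac14\,\PP_n\frac{\sV\,q}{p_0^2}
+\int(\sE q-p)_+\,d\nu-\frac12\,\PP_n\log\frac{\sE q+p_0}{2p_0}.
\end{equation}
\end{lem}

\begin{proof}
For $f\ge0$ put $\bar f=(f+p_0)/2$ and $\alpha(f)=\int(\bar fp_0)^{1/2}d\nu$.
The product $\prod_i(\bar f/p_0)^{1/2}(X_i)$ has mean
$\alpha(f)^n\le e^{n(\alpha(f)-1)}$. By Markov's inequality and a union bound,
with probability at least $1-1/n$,
\begin{equation}
\label{eq:markov}
\frac12\,\PP_n\log\frac{f+p_0}{2p_0}\le\alpha(f)-1+\frac{\log(n|\cQ|)}{n}
\qquad\text{for all }f\in\cQ .
\end{equation}
On this event, take $f=q$ and apply $\sE$ to both sides.

For the left side, $u\mapsto\log(u+p_0)$ has second derivative at least
$-p_0^{-2}$ on $[0,\infty)$. Taylor's formula about $\sE q$ therefore gives
\[
\sE\log(q+p_0)\ge\log(\sE q+p_0)-\frac{\sV\,q}{2p_0^2}.
\]
For the right side, $u\mapsto\{p_0(u+p_0)/2\}^{1/2}$ is concave, nondecreasing
and $1$-Lipschitz on $[0,\infty)$, so
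\[
\sE\alpha(q)\le\alpha(\sE q)\le\alpha(p)+\int(\sE q-p)_+\,d\nu .
\]
Finally, $1-\alpha(p)=h^2(\bar p,p_0)\ge h^2(p,p_0)/16$, because
\[
|\sqrt p-\sqrt{p_0}|
=2\,\frac{\sqrt{\bar p}+\sqrt{p_0}}{\sqrt p+\sqrt{p_0}}\,
|\sqrt{\bar p}-\sqrt{p_0}|\le4|\sqrt{\bar p}-\sqrt{p_0}| .
\]
Inserting these three bounds in the average of (\ref{eq:markov}) yields
(\ref{eq:union}).
\end{proof}

The bounds on the densities enter part (a) only through the following estimate.

\begin{lem}
\label{lem:weight}
If $f_0\ge c_1^{-1}$ and $g_0\le c_2$ on $[0,1]^d$, then
\[
W_n\equiv\PP_n\bigl(p_0^{-2}\,1\{t\in[0,1]^d\}\bigr)=O_p((\log n)^d).
\]
\end{lem}

\begin{proof}
The probability that some $p_0(X_i)\le n^{-2}$ is at most
$n\cdot n^{-2}\nu(\cX)\to0$, so we may restrict the average to
$\{p_0>n^{-2}\}$. On that set $p_0^{-\eta}\le e^2$, where $\eta=1/\log n$. Also
$p_0(\delta,t)\ge c_1^{-1}\prod_jt_j^{\delta_j}(1-t_j)^{1-\delta_j}$ for
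$t\in[0,1]^d$. The restricted average thus has mean at most
\[
e^2\int_{\{t\in[0,1]^d\}}p_0^{\eta-1}\,d\nu
\le e^22^dc_1c_2\Bigl(\int_0^1s^{\eta-1}ds\Bigr)^d=e^22^dc_1c_2(\log n)^d ,
\]
and Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Use Lemma~\ref{lem:union} with $\cQ=\cQ_k$, $p=\widehat p_n$, and the random
element $q$ that Lemma~\ref{lem:model} assigns to $\widehat F_n$. Since
$\sE q\ge\widehat p_n$, the last term of (\ref{eq:union}) can be dropped by
(\ref{eq:basic}). So, with probability at least $1-1/n$,
\begin{equation}
\label{eq:final}
h^2(\widehat p_n,p_0)\lesssim\frac{k(\log n)^d}{n}+\frac{\PP_np_0^{-2}}{k^2}.
\end{equation}
Here $\PP_np_0^{-2}=W_n=O_p((\log n)^d)$. With $k=\lceil n^{1/3}\rceil$, both
terms are $O_p(n^{-2/3}(\log n)^d)$.
\end{proof}

\section{Related models and further problems}
\label{sec:further}

\subsection{Other designs and the power of the logarithm}

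Inequality (\ref{eq:final}) holds for every $F_0$ and every $G_0$ with
continuous marginals. For example, if $p_0\ge c>0$ $\nu$-almost everywhere,
then $k=\lceil n^{1/3}(\log n)^{-d/3}\rceil$ gives
$h(\widehat p_n,p_0)=O_p(n^{-1/3}(\log n)^{d/3})$. We do not know the best
exponent in Theorem~\ref{thm:main}. For $d=1$ our argument gives the factor
$(\log n)^{1/2}$, which van de Geer's result shows to be unnecessary.

\subsection{The ``in-out'' and ``case 2'' models}

\citet[Section~5]{GW13} conjecture a rate $n^{-1/3}$, up to logarithms, for two
censoring models built from rectangles instead of orthants. The condition
$u\le y\le v$ is the orthant condition $(y,-y)\le(v,-u)$ in $2d$ coordinates,
so Lemma~\ref{lem:grid} can also be applied to rectangles. We expect the proof
to carry over whenever $\PP_np_0^{-2}$ grows at most like a power of $\log n$,
but we do not pursue this here.

\section{Appendix: observation times outside the cube}
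\label{sec:app}

We prove Theorem~\ref{thm:main}(b), again with $M=1$. Outside the cube, $g_0$
may put much mass where $p_0$ is small, and there we must round more finely.
This is affordable because the corresponding orthants have little mass under
any $F$ that is close to $F_0$.

For $x=(\delta,t)$, let $\ell_j(x)$ be $\min(t_j,1)$ if $\delta_j=1$ and
$(1-t_j)_+$ if $\delta_j=0$. Then
$c_1^{-1}\prod_j\ell_j\le p_0\le c_1\prod_j\ell_j$. For
$r\in\{0,1,2,\dots\}^d$, put $|r|=\sum_jr_j$ and $J=\{j:r_j\ge1\}$, and define
\[
S_{\delta,r}=\{y\in\RR^{+d}:\text{ for all }j\in J,\ \
y_j\le2^{-r_j}\text{ if }\delta_j=1,\ \
y_j>1-2^{-r_j}\text{ if }\delta_j=0\}.
\]

\begin{lem}
\label{lem:corner}
There is a constant $K=K(d,c_1,c_2)\ge1$ such that
$F(S_{\delta,r})\le K\{2^{-|r|}+h(p_F,p_0)\}$ for all $F$, $\delta$ and $r$.
\end{lem}

\begin{proof}
We may assume $r\ne0$. Write $h=h(p_F,p_0)\le1$. Choose
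$s_j\in[2^{-r_j},1/2]$, $j\in J$, with product $s=\max(2^{-|r|},2^{-d}h)$. The
set
\[
D=\{t\in[0,1]^d:s_j\le\ell_j(\delta,t)\le2s_j\text{ for all }j\in J\}
\]
has volume $s$, so $G_0(D)\ge s/c_2$. Let
$H=\{(\delta',t):t\in D,\ \delta'_j=\delta_j\text{ for all }j\in J\}$. If
$Y\in S_{\delta,r}$ and $T\in D$, then $X\in H$. Using also
$p_F\le2p_0+2(\sqrt{p_F}-\sqrt{p_0})^2$, we get
\[
F(S_{\delta,r})\,G_0(D)\le\int_Hp_F\,d\nu\le2\int_Hp_0\,d\nu+4h^2
\le2^{d+1}c_1s\,G_0(D)+4h^2 .
\]
Hence $F(S_{\delta,r})\lesssim s+h^2/s\lesssim2^{-|r|}+h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $n$ be large, $\epsilon=n^{-1/3}(\log n)^{(5d-4)/6}$ and
$\sigma=\epsilon^2/\log n$. Partition $\cX$ into
\[
\cX_{\rm in}=\{t\in[0,1]^d\},\qquad \cX_0=\{t\notin[0,1]^d,\ p_0\le\sigma\},
\]
and classes $\cX_{\delta,r}$, which consist of the remaining points
$x=(\delta,t)$ with $2^{-r_j-1}<\ell_j(x)\le2^{-r_j}$ for all $j$. On
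$\cX_{\delta,r}$ we have $C(x)\subset S_{\delta,r}$ and
$2^{-|r|}\lesssim p_0$. A nonempty class has $2^{|r|}\le c_1/\sigma$, and has
$r_j=0$ for some $j$, since $t_j>1$ and $p_0>0$ force $\ell_j=1$. So at most
$d2^d(i+1)^{d-2}$ nonempty classes have $|r|=i$. Summing over the nonempty
classes,
\begin{equation}
\label{eq:sums}
\sum1\lesssim(\log n)^{d-1},\qquad \sum2^{-|r|/2}\lesssim1,\qquad
\sum2^{|r|/2}\lesssim\frac{(\log n)^{d-2}}{\sqrt\sigma}.
\end{equation}

Fix $\rho\in\{1,\frac12,\frac14,\dots\}$ with $\rho\ge1/n$, and put
$v_r=\min\{1,K(2^{-|r|}+\rho)\}$. For $F$ with $h(p_F,p_0)\le\rho$, define a
random function $q$ separately on each set of the partition.
\begin{itemize}
\item On $\cX_0$, put $q=0$.
\item On $\cX_{\rm in}$, use Lemma~\ref{lem:model} for $F$ with
$k=\lceil(\log n)^{d/2}/\epsilon\rceil$.
\item On $\cX_{\delta,r}$, use $v_r$ times the function that
Lemma~\ref{lem:model} gives for $F'$ with
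$k=\lceil v_r2^{|r|/2}/\epsilon\rceil$. Here $F'$ is a probability measure that
equals $F/v_r$ on $S_{\delta,r}$, so that $p_F=v_rp_{F'}$ on $\cX_{\delta,r}$.
Such an $F'$ exists by Lemma~\ref{lem:corner}: any missing mass is placed
outside $S_{\delta,r}$, and none is missing if $r=0$.
\end{itemize}
All these values of $k$ are at most $n$. The function $q$ ranges over a set
$\cQ^\rho$ that does not depend on $F$. By (\ref{eq:sums}),
\[
\log|\cQ^\rho|\lesssim(\log n)^d\Bigl\{\frac{(\log n)^{d/2}}{\epsilon}
+(\log n)^{d-1}+\frac{\rho(\log n)^{d-3/2}}{\epsilon^2}\Bigr\}
\lesssim n(\epsilon^2+\epsilon\rho),
\]
because $n\epsilon^3=(\log n)^{5d/2-2}$ and
$5d/2-2\ge\max(3d/2,\,2d-3/2)$. On $\cX_{\delta,r}$ we have
$\sV\,q\le\epsilon^22^{-|r|}\lesssim\epsilon^2p_0$. Therefore
\[
\PP_n\frac{\sV\,q}{p_0^2}\lesssim
\epsilon^2\Bigl\{\frac{W_n}{(\log n)^d}+\PP_np_0^{-1}\Bigr\},
\qquad
\int(\sE q-p_F)_+\,d\nu\lesssim\frac{(\log n)^{d-1}}{n}\lesssim\epsilon^2 .
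\]
The quantity in braces is $O_p(1)$, by Lemma~\ref{lem:weight} and because
$\PP_np_0^{-1}$ has mean at most $2^d$.

With probability tending to one, (\ref{eq:union}) holds for all of the at most
$1+\log_2n$ sets $\cQ^\rho$. Put $\widehat h=h(\widehat p_n,p_0)$ and take
$F=\widehat F_n$ with the smallest admissible $\rho\ge\widehat h$, so that
$\rho\le2\widehat h+2/n$. Off $\cX_0$ we have $\sE q\ge\widehat p_n$, and
everywhere $\widehat p_n+p_0\le2$. So (\ref{eq:basic}) gives
\[
-\PP_n\log\frac{\sE q+p_0}{2p_0}\le\PP_n\Bigl(1_{\cX_0}\log\frac2{p_0}\Bigr).
\]
The right side is nonnegative and has mean at most
$2^d\sigma\log(2/\sigma)\lesssim\epsilon^2$. Now (\ref{eq:union}) reads
$\widehat h^2\lesssim\epsilon\widehat h+O_p(\epsilon^2)$, and hence
$\widehat h=O_p(\epsilon)$.
\end{proof}

\end{document}
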